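\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\thick}{\mathrm{thick}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\lot}{\otimes^{\mathbf{L}}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\kos}{/\!\!/}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
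\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Uniqueness of the $E_2$ structure on the Hochschild cochains\\ of a complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Hochschild cochains of a complete intersection singularity, regarded only as an A-infinity algebra, admit exactly one $E_2$ structure up to equivalence, provided that every vector field vanishes at the singular point. In characteristic zero this condition says that there is no smooth factor, and it is also necessary. Thus the cup product on cochains determines the Gerstenhaber bracket and all its higher homotopies. We also show, in every characteristic, that the cochain algebra of a complete intersection admits an $E_3$ structure if and only if the ring is that of a formal group. In characteristic zero, A-infinity formality therefore characterizes the smooth varieties among affine local complete intersections.

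As an application we determine, in characteristic zero, all finite-dimensional algebras whose Hochschild cochain algebra is quasi-isomorphic to that of a given Artinian complete intersection.
\end{abstract}

\section*{\bf{Introduction}}

Deligne's conjecture is a lifting statement. It places the Hochschild cochains of an algebra, with their cup product, in the image of the forgetful functor
\[
 \{E_2\text{ algebras}\}\longrightarrow\{A_\infty\text{ algebras}\}.
\]
For a smooth commutative algebra this functor loses the Gerstenhaber bracket. The cup product is then quasi-isomorphic to the wedge product of polyvector fields, which also underlies a commutative structure with zero bracket. Alm \cite{Alm} found that after twisting by a Maurer-Cartan element the wedge product acquires exotic higher products, and he concluded that the Duflo-Kontsevich isomorphism \cite{Kon} has no universal $A_\infty$ lift. Turchin and Willwacher \cite{TW} proved the operadic counterpart, that the map $E_1\to E_2$ is not formal. So in general some trace of the bracket survives in the $A_\infty$ algebra. In this note we show that at a complete intersection singularity the whole $E_2$ structure survives.

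Let $A=k[[x_1,\dots,x_e]]/(f_1,\dots,f_c)$ be a complete intersection over a perfect field, and let $C(A)$ be its algebra of continuous Hochschild cochains, with no structure other than the differential and the cup product. We prove the following.
\begin{itemize}
\item If every derivation of $A$ preserves the maximal ideal, then every $E_2$ structure on $C(A)$ is equivalent to Deligne's. In characteristic zero the hypothesis means that $A$ is not of the form $A_0[[x]]$, and it is necessary as well as sufficient (Theorem \ref{main}).
\item The algebra $C(A)$ admits an $E_3$ structure if and only if it admits an $E_\infty$ structure, if and only if $A$ is the ring of a formal group (Theorem \ref{E3}).
\item In characteristic zero, the Hochschild cochain algebra of an affine local complete intersection is formal, or has any commutative model at all, if and only if the variety is smooth (Corollary \ref{smooth}).
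\end{itemize}
The first statement applies to every isolated complete intersection singularity in characteristic zero. The first two statements fail without the complete intersection hypothesis.

In the language of \cite{Alm}, the equations $f_i$ define an $L_\infty$ algebra $\mathbf{g}$ concentrated in degrees $1$ and $2$, whose Chevalley-Eilenberg algebra is the Koszul resolution of $A$. The commutative algebra $C(\mathbf{g},S(\mathbf{g}))$ consists of the derived polyvector fields on $A$, and its exotic deformation is a model of the Hochschild cochains. For this class of $L_\infty$ algebras our results replace Alm's generic statement by an exact one, and they exclude every commutative model. We do not treat Lie algebras placed in degree $0$.

The ring structure on the cohomology of $C(A)$ was computed by Buchweitz and Roberts \cite{BR}, and formality of the $E_2$ algebra in the smooth case is due to Dolgushev, Tamarkin and Tsygan \cite{DTT}. Schwede \cite{Sch} and Hermann \cite{He} recover the bracket from the tensor product of bimodules. We show that this tensor product is itself forced. The first step is that modules over $C(A)$ remember the category of bimodules. This rests on the proxy smallness of modules over complete intersections, due to Dwyer, Greenlees and Iyengar \cite{DGI}; see \cite{BILP} for the diagonal bimodule, and \cite{AG} for the relation between modules over Hochschild cochains and singular support. The second step, which is the main new point, classifies the monoidal structures on bimodules that have the diagonal as unit. It adapts the familiar reconstruction of a groupoid from its convolution product. It also uses the observation, made for example in \cite{BG}, that an $E_2$ structure on a Yoneda algebra forces its classes to come from Hochschild cohomology.

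As an application we show that the cup product detects tensor factors. Let $A$ be an Artinian complete intersection in characteristic zero and let $\Lambda$ be any finite-dimensional algebra. Then $C(\Lambda)$ and $C(A)$ are quasi-isomorphic as dg algebras if and only if $\Lambda\cong A\otimes\Lambda_0$ for an algebra $\Lambda_0$ with $HH^*(\Lambda_0)=k$ (Theorem \ref{split}).

\subsection*{Conventions and notation}
We fix a perfect field $k$. Complexes are graded cohomologically. A \emph{local ring} is a complete noetherian local commutative $k$-algebra with residue field $k$, and homomorphisms and derivations are $k$-linear. An endomorphism of a local ring that is invertible on the cotangent space is an automorphism, since it is surjective and the ring is noetherian.

Unless it is visibly small, a \emph{category} is a presentable stable $k$-linear $\infty$-category. Functors between such categories, and monoidal products in each variable, are $k$-linear and preserve colimits. We write $\Mod(E)$ for the derived category of $E$, and $\thick(M)$ for the thick subcategory generated by $M$. We identify dg algebras, $A_\infty$ algebras and $E_1$ algebras over $k$. An \emph{$E_n$ structure} on a dg algebra $Z$ is an $E_n$ algebra together with an equivalence between its underlying $E_1$ algebra and $Z$. Two such structures are \emph{equivalent} if the $E_n$ algebras are equivalent.

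\section{\bf{Bimodules over a local ring}}

In this section we collect the standard facts that we need and prove a lemma about retractions onto the diagonal.

\subsection{Algebras and monoidal categories}\label{facts}
We use the following from \cite[\S\S 2.2.1, 4.1.7, 4.8.5, 5.1.2, 7.1.3]{HA}. Here $2\leq n\leq\infty$.
\begin{itemize}
\item[(a)] If $E$ is an $E_n$ algebra, then $\Mod(E)$ is $E_{n-1}$-monoidal with unit $E$. The underlying category depends only on the underlying $E_1$ algebra. The functor $E\mapsto\Mod(E)$ has a right adjoint, which takes an $E_{n-1}$-monoidal category to the endomorphisms of its unit.
\item[(b)] The endofunctors of a category $\cC$ form a monoidal category $\cEnd(\cC)$, so the Hochschild cochains $C(\cC):=\End(\mathrm{id}_{\cC})$ form an $E_2$ algebra. An action of $\Mod(E)$ on $\cC$ is the same as an $E_2$ map $E\to C(\cC)$.
\item[(c)] If an $E_n$ algebra $E$ has no cohomology in negative degrees and $S$ is an ordinary commutative algebra, then the space of $E_n$ maps $S\to E$ is the set of homomorphisms $S\to H^0(E)$.
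\item[(d)] The right modules over an $E_2$ algebra $\kappa$ in an $E_2$-monoidal category form a monoidal category with unit $\kappa$.
\item[(e)] A localization of an $E_{n-1}$-monoidal category whose kernel is a two-sided ideal inherits an $E_{n-1}$-monoidal structure. A monoidal functor that annihilates the kernel factors monoidally through the localization.
\end{itemize}
We call the $E_2$ structure in (b) \textbf{Deligne's structure}. See \cite{Fa} for a comparison with the classical bracket.

\subsection{Torsion complexes}\label{torsion}
Let $(A,\m)$ be a local ring. Write $\cT(A)\subset\Mod(A)$ for the complexes with $\m$-power torsion cohomology, and $\Gamma$ for the right adjoint of the inclusion. Then $\Gamma M\simeq\Gamma A\lot_AM$. The category $\cT(A)$ is compactly generated, and its compact objects form the category $\cP(A)$ of perfect complexes with finite length cohomology. By the equivalence between torsion and complete complexes \cite{DG}, the functor $\Gamma$ is fully faithful on complexes with finitely generated cohomology, and every torsion complex $L$ satisfies
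\begin{equation}\label{GM}
 L\simeq\Gamma\bigl(\mathrm{Rlim}_j\,A/\m^j\lot_AL\bigr).
\end{equation}

Put $R:=A\hot A$, with maximal ideal $\n$ and multiplication map $\mu:R\to A$. We regard $A$ as an $R$-module through $\mu$ and set
\[
 \cD(A):=\cT(R),\qquad \Delta:=\Gamma A\in\cD(A),\qquad C(A):=\RHom_R(A,A)\simeq\End(\Delta).
\]
If $A$ is Artinian, then $C(A)$ is the usual Hochschild cochain algebra.

Since $\cT(A)$ is a retract of $\Mod(A)$, its endofunctors are the functors $K\lot_A-$, where $K$ is a complex of $A\otimes_kA$-modules that is torsion on both sides. The map $A\otimes_kA\to R$ induces a quasi-isomorphism of the Koszul complexes on generators of $\m\otimes A+A\otimes\m$, as one sees from a finite free resolution of $A$ over a power series ring. Base change therefore identifies the torsion complexes over these two rings, compatibly with tensor products. We obtain
\[
 \cEnd(\cT(A))\simeq\cD(A),\qquad \mathrm{id}\mapsto\Delta,\qquad C(\cT(A))\simeq C(A).
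\]
We denote by $\circ$ the monoidal structure on $\cD(A)$ given by composition.

The algebra $C(A)$ has no negative cohomology, and $H^0(C(A))=A$. A class in $H^1(C(A))$ is an extension of the $R$-module $A$ by itself. It splits over the second factor of $R$, so it has the form $A\oplus A\epsilon$, with the first factor acting by $a\mapsto a+\epsilon\,\partial a$ for a derivation $\partial$. Its value on the object $k$ is the extension $k\oplus k\epsilon$, which splits exactly when $\partial(\m)\subset\m$.

\begin{definition}
A local ring $A$ is \textbf{pinned} if every derivation of $A$ maps $\m$ into $\m$.
\end{definition}

In characteristic zero, $A$ is pinned if and only if it is not of the form $A_0[[x]]$, by the theorem of Nagata, Zariski and Lipman \cite[Theorem 30.1]{Mat}. In particular, Artinian rings and nonregular isolated singularities are then pinned. In characteristic $p$, the ring $k[x]/(x^n)$ is pinned if and only if $p$ does not divide $n$. Using (b) and (c), we summarize the discussion as follows.

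\begin{conclusion}\label{concl}
Let $A$ be a local ring.
\begin{itemize}
\item[(i)] For a commutative algebra $S$, every action of $\Mod(S)$ on $\cT(A)$ is the usual action defined by a unique homomorphism $S\to A$.
\item[(ii)] If $A$ is pinned, then every natural transformation $\mathrm{id}\to\mathrm{id}[1]$ of $\cT(A)$ vanishes on $k$.
\end{itemize}
\end{conclusion}

\subsection{Retractions onto the diagonal}
\begin{lemma}\label{retr}
Let $r:A\to R$ be a homomorphism with $\mu r=\mathrm{id}$. There is a homomorphism $q:A\to R$ such that $r\hot q$ is an automorphism of $R$. In particular, $R$ is flat over $A$ through $r$, and $R/r(\m)R\cong A$.
\end{lemma}
\begin{proof}
Regard $r$ as a map $X\times X\to X$, where $X=\mathrm{Spf}\,A$. As $r(a,a)=a$, its tangent map has the form $(u,v)\mapsto\rho u+(1-\rho)v$ for an endomorphism $\rho$ of the tangent space of $X$. Define
\[
 q_1(a,b):=r(b,a),\qquad q_{j+1}(a,b):=r(q_j(a,b),a).
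\]
By induction, the tangent map of $q_j$ is $(u,v)\mapsto(1-\rho^j)u+\rho^jv$. The tangent map of $(r,q_j)$ is thus a $2\times2$ matrix with commuting entries, and its determinant is
\[
 \rho^{j+1}-(1-\rho)(1-\rho^j)=\rho^j+\rho-1 .
\]
Let $\lambda\in\overline{k}$ be an eigenvalue of $\rho$. The number $\lambda^j+\lambda-1$ is nonzero if $\lambda=0$, and also if $\lambda^j=1$. If $\lambda$ is neither zero nor a root of unity, it vanishes for at most one $j$. So we may take $q=q_j$, where $j$ is large and divisible by the orders of the eigenvalues that are roots of unity.
\end{proof}

\section{\bf{Monoidal structures on bimodules}}

In this section $A$ is an arbitrary local ring and $\cD=\cD(A)$.

\begin{definition}
A \textbf{diagonal structure} is a monoidal structure $\star$ on $\cD$ together with an equivalence between its unit and $\Delta$.
\end{definition}

\subsection{Source and target}\label{st}
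Fix a diagonal structure. It makes $\End(\Delta)$ an $E_2$ algebra with $H^0=A$ and no negative cohomology. By (a) and (c) we get a monoidal functor
\[
 \iota:\Mod(A)\to(\cD,\star).
\]
Left and right multiplication by $\iota$ combine to an action of $\Mod(A\otimes_kA)$ on $\cD$. By Conclusion \ref{concl}(i), applied to the local ring $R$, this action is given by two homomorphisms
\[
 s,t:A\to R,
\]
with $s$ for the left action and $t$ for the right action. Evaluation on the unit shows that $\mu s=\mu t=\mathrm{id}$. Hence $\theta:=s\hot t$ is an endomorphism of $R$ with $\mu\theta=\mu$. For the composition product $\circ$ it is the identity.

\subsection{The fibre over the closed point}\label{fibre}
Put $\kappa:=\iota(k)$. This is an algebra in $(\cD,\star)$, and its underlying object is $k\lot_A\Delta\simeq k$. Let $\cM$ be the category of right $\kappa$-modules in $\cD$.

A right $\kappa$-module is a $k$-module for the action of $\Mod(A)$ through $t$. That is, it is a torsion module over the derived base change of $R$ along $A\to k$, formed using $t$. By Lemma \ref{retr}, this base change is the ordinary ring
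\[
 F:=R/t(\m)R\cong A .
\]
So $\cM\simeq\cT(F)$, and the object $\kappa\in\cM$ is the residue field. The monoidal category $\cD$ acts on $\cM$ from the left. The restriction of this action to $\Mod(A)$ is given by the composite $\overline{s}:A\to R\to F$ of $s$ with the projection.

\begin{proposition}\label{theta}
If $A$ is pinned, then $\theta$ is an automorphism.
\end{proposition}
\begin{proof}
A $\kappa$-bimodule is a left $\kappa$-module in $\cM$, that is, a torsion module over $Q:=k\lot_AF$, where $A$ acts through $\overline{s}$. The dg algebra $Q$ has no positive cohomology, and $H^0(Q)=R/\theta(\n)R$. The bimodule $\kappa$ corresponds to the residue field of $H^0(Q)$.

Suppose that $\theta(\n)R\neq\n$. Then $H^0(Q)$ maps onto the dual numbers $k[\epsilon]$. The sequence $k\to k[\epsilon]\to k$ of $Q$-modules has a connecting map $\xi:\kappa\to\kappa[1]$, which is a map of $\kappa$-bimodules. Since $F\to k[\epsilon]$ is surjective, the sequence does not split over $F$. Hence the image of $\xi$ in $\cM$ is nonzero.

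On the other hand, the relative tensor product $-\otimes_\kappa\xi$ is a natural transformation $\mathrm{id}_{\cM}\to\mathrm{id}_{\cM}[1]$, and its value on $\kappa\in\cM$ is the image of $\xi$. As $F\cong A$ is pinned, this contradicts Conclusion \ref{concl}(ii). So $\theta(\n)R=\n$, and $\theta$ is invertible on the cotangent space.
\end{proof}

\subsection{Uniqueness of the composition product}
\begin{theorem}\label{unique}
Let $A$ be pinned and let $\star$ be a diagonal structure. Then restriction of scalars along $\theta$ underlies a monoidal equivalence $(\cD,\star)\simeq(\cD,\circ)$.
\end{theorem}
\begin{proof}
By Proposition \ref{theta}, $\overline{s}:A\to F$ is an isomorphism. It identifies $\cM$ with $\cT(A)$ as a left $\Mod(A)$-module. The action of $\cD$ on $\cM$ is therefore a monoidal functor
\[
 \Phi:(\cD,\star)\to\cEnd(\cM)\simeq(\cD,\circ),
\]
and $\Phi\iota$ is the usual action of $\Mod(A)$ on $\cT(A)$. We have to identify the underlying functor of $\Phi$.

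Put $S:=A\otimes_kA$. Being monoidal, $\Phi$ intertwines the actions of $\Mod(S)$ on its source and its target. The first action is through $\theta$ and the second is the usual one. So $\Phi\simeq\Psi\theta_*$, where $\theta_*$ is restriction of scalars and $\Psi$ is an endofunctor of $\cD$ that is linear for the usual action of $\Mod(S)$. View $\cD$ as the category of torsion complexes over $S$. Every $M\in\cD$ is naturally equivalent to $M\lot_S\Gamma S$, so
\[
 \Psi(M)\simeq M\lot_SL\simeq M\lot_RL,\qquad L:=\Psi(\Gamma S).
\]

We have $\theta_*\Delta\simeq\Delta$ because $\mu\theta=\mu$, and $\Phi(\Delta)\simeq\Delta$ because $\Phi$ is monoidal. Hence $\Delta\lot_RL\simeq\Delta$. Applying $k\lot_A-$ gives
\[
 k\lot_RL\simeq k .
\]
The complex $L_j:=R/\n^j\lot_RL$ is then an iterated extension of copies of $k$, so it is a module placed in degree $0$. It satisfies $k\lot_{R/\n^j}L_j\simeq k$, so it is free of rank one over $R/\n^j$. The maps $L_{j+1}\to L_j$ are surjective, whence $\mathrm{Rlim}_jL_j\simeq R$. Now \eqref{GM} gives $L\simeq\Gamma R$. Thus $\Psi\simeq\mathrm{id}$ and $\Phi\simeq\theta_*$, which is an equivalence.
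\end{proof}

\subsection{Braided structures}
\begin{definition}
A local ring is \textbf{of group type} if it is isomorphic to
\[
 k[[x_1,\dots,x_e]]/(x_1^{n_1},\dots,x_r^{n_r}),
\]
where $r=0$ in characteristic zero, and where $0\le r\le e$ and the $n_i$ are powers of $p$ in characteristic $p$.
\end{definition}

By the theorems of Cartier and Dieudonn\'e \cite[Exp.~VII$_{\mathrm{B}}$, \S\S 3.3, 5.2]{SGA}, a local ring $A$ is of group type whenever $\mathrm{Spf}\,A$ carries the structure of a formal group.

\begin{theorem}\label{braided}
If $\cD(A)$ has an $E_2$-monoidal structure with unit $\Delta$, then $A$ is of group type. Conversely, if $A$ is of group type, then $\cD(A)$ has a symmetric monoidal structure with unit $\Delta$.
\end{theorem}
\begin{proof}
Suppose given an $E_2$-monoidal structure with unit $\Delta$. Then $\End(\Delta)$ is an $E_3$ algebra, the functor $\iota$ is $E_2$-monoidal, and $\kappa$ is an $E_2$ algebra. By (d) and \S\ref{fibre}, the category $\cM\simeq\cT(A)$ has a monoidal structure $*$ whose unit is $k$.

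A module $M$ of finite length is an iterated extension of copies of $k$. So if $N$ is another one, $M*N$ is an iterated extension of copies of $N$. It is therefore a module in degree $0$, of dimension $\dim M\cdot\dim N$. Thus $*$ restricts to a $k$-bilinear biexact monoidal structure on the abelian category of finite length modules. Let $U$ be the forgetful functor from this category to vector spaces.

Put $A_j:=A/\m^j$ and $K_j:=U(A_j*A_j)$. By functoriality $K_j$ is a module over $A_j\otimes A_j$. By right exactness,
\[
 U(M*N)\cong K_j\otimes_{A_j\otimes A_j}(M\otimes_kN)
\]
for $A_j$-modules $M$ and $N$ of finite length. The case $M=N=k$ shows that $K_j$ is cyclic, and its dimension then shows that it is free. The maps $K_{j+1}\to K_j$ are surjective, so we can choose compatible generators. They give a natural isomorphism $U(M*N)\cong UM\otimes UN$.

The natural endomorphisms of $(M_1,\dots,M_l)\mapsto UM_1\otimes\dots\otimes UM_l$ form the ring $A^{\hot l}$. The action of $A$ on $M*N$ therefore defines a homomorphism $\delta:A\to A\hot A$. The associativity constraint of $*$ is a unit of $A^{\hot 3}$ that conjugates $(\delta\hot1)\delta$ into $(1\hot\delta)\delta$. This ring is commutative, so $\delta$ is coassociative. In the same way the unit constraints show that $A\to k$ is a counit. Hence $\mathrm{Spf}\,A$ is a formal monoid. It is a group, because the map $(a,b)\mapsto(a,ab)$ is invertible on tangent spaces. So $A$ is of group type.

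Conversely, let $A$ be of group type. It is the completion of the cocommutative Hopf algebra $k[x_1,\dots,x_e]/(x_1^{n_1},\dots,x_r^{n_r})$ with primitive generators. Thus $\cT(A)$ has two symmetric monoidal structures: $\lot_A$, with unit $\Gamma A$, and $\otimes_k$, with unit $k$. Their tensor product is a symmetric monoidal structure on $\cT(A)\otimes\cT(A)\simeq\cT(R)$. Its unit is $\Gamma(R/(y_1,\dots,y_e))$, where $x_i$ and $y_i$ are the coordinates of the two factors of $R$. The automorphism $y_i\mapsto y_i-x_i$ of $R$ transports it to a structure with unit $\Delta$.
\end{proof}

\section{\bf{Uniqueness of the $E_2$ structure}}

From now on the local ring $A$ is a complete intersection, and hence so is $R$. To cover the local and the affine case together, let $B$ be either $A$ itself, or a finitely generated commutative algebra whose completion at a given rational point is $A$. Put $B^e:=R$ in the first case and $B^e:=B\otimes_kB$ in the second. In both cases $C(B)=\RHom_{B^e}(B,B)$. Completion identifies $\cT(R)$ with the complexes over $B^e$ supported at the given point, and under this identification $\Gamma B\simeq\Delta$.

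\subsection{Perfect complexes built from the diagonal}
We use two known results. First, there are cohomology operators $\chi_1,\dots,\chi_d$ of degree $2$, acting centrally on the bounded derived category of finitely generated $R$-modules, such that $\Ext^*_R(M,N)$ is finitely generated over $R[\chi_1,\dots,\chi_d]$ for all objects $M$ and $N$ \cite{Gu,AI}. Second, every nonzero object of $\cP(R)$ generates $\cP(R)$ as a thick subcategory, by the theorem of Hopkins and Neeman \cite{Ne}. Part (i) below is a special case of the results of \cite{DGI}, and we include the short proof.

\begin{proposition}\label{proxy}
\begin{itemize}
\item[(i)] The category $\cP(R)$ is contained in $\thick(B)\subset\Mod(B^e)$.
\item[(ii)] An object $M$ of $\thick(A)\subset\Mod(R)$ lies in $\cP(R)$ if and only if $\Ext^*_R(A,M)$ is finite-dimensional.
\end{itemize}
\end{proposition}
\begin{proof}
For a bounded complex $M$ of finitely generated $R$-modules and $j\geq1$, let $M\kos\chi^j$ be the iterated cone of $\chi_1^j,\dots,\chi_d^j$ on $M$. It lies in $\thick(M)$. It is nonzero if $M$ is, since a nonzero bounded complex is not equivalent to a proper shift of itself. The module $\Ext^*_R(M\kos\chi^j,k)$ is finitely generated over $k[\chi_1,\dots,\chi_d]$ and is killed by a power of each $\chi_i$. So it is finite-dimensional, and $M\kos\chi^j$ is perfect.

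(i) Let $M$ be the tensor product of $B$ with the Koszul complex on generators of the maximal ideal of $B^e$ at the given point. It is a nonzero object of $\thick(B)$ with finite length cohomology. Then $M\kos\chi$ is a nonzero object of $\cP(R)\cap\thick(B)$, and the theorem of Hopkins and Neeman applies.

(ii) The ring $R$ is Gorenstein, so an object $M$ of $\cP(R)$ has finite injective dimension. Hence $\Ext^*_R(A,M)$ has finite length. Conversely, suppose that $M\in\thick(A)$ and that $\Ext^*_R(A,M)$ is finite-dimensional. Then $\Ext^*_R(M,M)$ is finite-dimensional as well, so $\n^j$ and all $\chi_i^j$ act as zero on $M$ for large $j$. It follows that $M$ has finite length cohomology and is a summand of a shift of the perfect complex $M\kos\chi^j$.
\end{proof}

\subsection{From $E_n$ structures to diagonal structures}\label{passage}
The functor $\RHom_{B^e}(B,-)$ identifies $\thick(B)$ with the compact objects of $\Mod(C(B))$. Let $\cI$ be the image of $\cP(R)$, and let $\cK$ be its right orthogonal in $\Mod(C(B))$. The localizing subcategory generated by $\cI$ is $\mathrm{Ind}(\cP(R))=\cD(A)$. Its inclusion preserves compact objects, so it has a colimit-preserving right adjoint
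\[
 G:\Mod(C(B))\to\cD(A).
\]
The left adjoint of $G$ is fully faithful, and therefore so is its right adjoint. Thus $G$ is a localization, with kernel $\cK$. For $M\in\cP(R)$ we have
\[
 \RHom_R(M,G(C(B)))\simeq\RHom_{B^e}(M,B)\simeq\RHom_R(M,\Delta),
\]
naturally in $M$ and compatibly with the action of $C(B)$. So $G(C(B))\simeq\Delta$. When $B=A$, the map that $G$ induces on endomorphisms is the equivalence $C(A)\simeq\End(\Delta)$ of \S\ref{torsion}. None of this uses more than the dg algebra structure of $C(B)$.

\begin{proposition}\label{descend}
Let $E$ be an $E_n$ structure on $C(B)$, with $n\geq2$. Then $\cD(A)$ has an $E_{n-1}$-monoidal structure with unit $\Delta$ for which $G:\Mod(E)\to\cD(A)$ is $E_{n-1}$-monoidal. If $B=A$, then moreover
\begin{itemize}
\item[(i)] $E\simeq\End(\Delta)$ as $E_n$ algebras;
\item[(ii)] every diagonal structure arises in this way, from $E=\End(\Delta)$;
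\item[(iii)] equivalent $E_2$ structures give equivalent monoidal categories.
\end{itemize}
\end{proposition}
\begin{proof}
The unit generates $\Mod(E)$, so every localizing subcategory is a two-sided ideal. In particular $\cK$ is one, and (e) gives the first assertion. The $E_n$ map $E\to\End(\Delta)$ induced by $G$ is an equivalence when $B=A$, which is (i).

Given a diagonal structure, the counit $\Mod(\End(\Delta))\to\cD(A)$ of the adjunction in (a) is monoidal. Its underlying functor is $G$, since both functors take the free module to $\Delta$ with the same action of $C(A)$. This proves (ii).

By Proposition \ref{proxy}(ii), $\cI$ consists of the compact modules with finite-dimensional cohomology. An equivalence of $E_2$ algebras therefore preserves $\cI$ and $\cK$, and (iii) follows from (e).
\end{proof}

\subsection{The main theorem}
\begin{theorem}[Main Theorem]\label{main}
Let the local ring $A$ be a complete intersection. If $A$ is pinned, then every $E_2$ structure on the dg algebra $C(A)$ is equivalent to Deligne's structure. In characteristic zero, $C(A)$ has a unique $E_2$ structure up to equivalence if and only if $A$ is not of the form $A_0[[x]]$.
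\end{theorem}
\begin{proof}
Let $A$ be pinned and let $E$ be an $E_2$ structure on $C(A)$. By Proposition \ref{descend}, $E$ is the endomorphism algebra of the unit of a diagonal structure $\star$. By Theorem \ref{unique}, $(\cD(A),\star)$ is monoidally equivalent to $\cEnd(\cT(A))$. Passing to endomorphisms of the units gives an equivalence of $E_2$ algebras $E\simeq C(\cT(A))$.

It remains to find a second structure when $A=A_0[[x]]$. We have $\cD(A)\simeq\cD(A_0)\otimes\cD(k[[x]])$. Give the first factor the composition product and the second the symmetric monoidal structure of Theorem \ref{braided}. The result is a diagonal structure with $s(x)=t(x)$, so its map $\theta$ is not invertible. Now invertibility of $\theta$ is preserved by monoidal equivalences. Indeed, $A=H^0(\End(\Delta))$, $R=H^0(C(\cD(A)))$, and the maps $s$ and $t$ are all defined by the monoidal category. So this diagonal structure is not equivalent to $\circ$. By Proposition \ref{descend}(ii) and (iii), the corresponding $E_2$ structure is not equivalent to Deligne's.
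\end{proof}

The Hochschild cochains of any category form an $E_2$ algebra, so the theorem upgrades multiplicative comparisons automatically.

\begin{corollary}
Let $A$ be a pinned complete intersection and $\cC$ any category. If $C(\cC)$ and $C(A)$ are quasi-isomorphic as dg algebras, then they are equivalent as $E_2$ algebras. In particular, their cohomologies are isomorphic as Gerstenhaber algebras, and in characteristic zero the dg Lie algebras $C(\cC)[1]$ and $C(A)[1]$ are quasi-isomorphic.
\end{corollary}

\begin{remark}
The equivalence of $E_2$ algebras need not be the given quasi-isomorphism. The proof of the theorem corrects the latter using an automorphism $\theta$ of $A\hot A$ that fixes the diagonal. We have not decided whether the pinning condition is necessary in positive characteristic.
\end{remark}

\section{\bf{A converse to $A_\infty$ formality}}

\subsection{Homotopy commutativity}
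\begin{theorem}\label{E3}
For a local ring $A$ that is a complete intersection, the following are equivalent:
\begin{itemize}
\item[(i)] the dg algebra $C(A)$ admits an $E_3$ structure;
\item[(ii)] it admits an $E_\infty$ structure;
\item[(iii)] $A$ is of group type.
\end{itemize}
Furthermore, let $B$ be any finitely generated commutative algebra. If $C(B)$ admits an $E_3$ structure, then every completion of $B$ at a rational point that is a complete intersection is of group type.
\end{theorem}
\begin{proof}
By Proposition \ref{descend}, an $E_3$ structure on $C(A)$ or on $C(B)$ gives an $E_2$-monoidal structure on $\cD(A)$ with unit $\Delta$. So $A$ is of group type by Theorem \ref{braided}. If $A$ is of group type, the same theorem exhibits $C(A)$ as the endomorphisms of the unit of a symmetric monoidal category, which gives (ii). Clearly (ii) implies (i).
\end{proof}

For example, the Hochschild cochain algebra of $k[x]/(x^n)$, with $n\geq2$, admits an $E_\infty$ structure exactly when $k$ has characteristic $p$ and $n$ is a power of $p$.

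\subsection{Characteristic zero}
\begin{corollary}\label{smooth}
Let $B$ be a finitely generated local complete intersection over a field of characteristic zero. The following are equivalent:
\begin{itemize}
\item[(i)] $B$ is smooth;
\item[(ii)] the dg algebra $C(B)$ is formal;
\item[(iii)] $C(B)$ is quasi-isomorphic to a commutative dg algebra;
\item[(iv)] $C(B)$ admits an $E_3$ structure.
\end{itemize}
\end{corollary}
\begin{proof}
That (i) implies (ii) is well known, and a proof is recalled in \S\ref{appsmooth}. Hochschild cohomology is graded commutative, so (ii) implies (iii), and (iii) implies (iv). Assume (iv). The condition is preserved by a finite extension of $k$, and such an extension makes any given closed point rational. By Theorem \ref{E3} the completion there is a power series ring. So $B$ is smooth.
\end{proof}

In particular, at a singular complete intersection no isomorphism of Duflo-Kontsevich type can be lifted to an $A_\infty$ quasi-isomorphism from derived polyvector fields to Hochschild cochains, whatever correction terms are used.

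\begin{remark}
Theorems \ref{main} and \ref{E3} do not extend to all local rings; see \S\ref{appsq}. The results of Section 2 hold without restriction, so what fails is the passage from $C(A)$ to $\cD(A)$. This agrees with \cite{BILP}, where proxy smallness of the diagonal is shown to characterize local complete intersections.
\end{remark}

\section{\bf{Algebras with prescribed Hochschild cochains}}

For a dg algebra $\Lambda$, not assumed commutative, write $C(\Lambda):=C(\Mod(\Lambda))$. Call $\Lambda$ \textbf{proper} if its total cohomology is finite-dimensional. Two dg algebras are Morita equivalent if their derived categories are equivalent.

\subsection{A splitting theorem}
\begin{theorem}\label{split}
Let the local ring $A$ be a pinned Artinian complete intersection; in characteristic zero, any Artinian complete intersection. For a proper dg algebra $\Lambda$ the following are equivalent:
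\begin{itemize}
\item[(i)] $C(\Lambda)$ and $C(A)$ are quasi-isomorphic as dg algebras;
\item[(ii)] $\Lambda$ is Morita equivalent to $A\otimes\Lambda_0$, where $\Lambda_0$ is a proper dg algebra with $HH^*(\Lambda_0)=k$.
\end{itemize}
If $\Lambda$ is an ordinary finite-dimensional algebra satisfying these conditions, then $\Lambda_0$ can be chosen to be an ordinary algebra with $\Lambda\cong A\otimes\Lambda_0$.
\end{theorem}
\begin{proof}
Since $A$ is finite-dimensional, for every dg algebra $\Lambda_0$ we have
\[
 C(A\otimes\Lambda_0)\simeq\RHom_R(A,A\otimes_kC(\Lambda_0)).
\]
The natural map $C(A)\to C(A\otimes\Lambda_0)$ is induced by the unit $k\to C(\Lambda_0)$. A nonzero complex of vector spaces has a shift of $k$ as a summand. Hence
\begin{equation}\label{kunneth}
 C(A)\to C(A\otimes\Lambda_0)\text{ is an equivalence if and only if }HH^*(\Lambda_0)=k .
\end{equation}
This shows that (ii) implies (i).

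Assume (i). Put $\cC:=\Mod(\Lambda)$ and $E:=C(\cC)$. Then $E$ is an $E_2$ structure on $C(A)$, and $(\Mod(E),\star)$ acts on $\cC$. We claim that the subcategory $\cK$ of \S\ref{passage} acts by zero.

The cohomology of $E$ is finite over $k[\chi_1,\dots,\chi_d]$. For $j\geq1$ let $I_j\in\Mod(E)$ be the $\star$-product of the cones of the maps $\chi_i^j:E\to E[2j]$. It is compact. Its cohomology is finitely generated and killed by a power of each $\chi_i$, hence finite-dimensional. So $I_j\in\cI$ by Proposition \ref{proxy}(ii). As $\Lambda$ is proper, the $\chi_i^j$ act as zero on the object $\Lambda\in\cC$ for large $j$. Then $\Lambda$ is a summand of a shift of $I_j\cdot\Lambda$. For $K\in\cK$, the object $K\star I_j$ lies both in $\cK$ and in the localizing subcategory generated by $\cI$, since both are ideals. So it is zero, and therefore $K\cdot\Lambda=0$. Because $\Lambda$ generates $\cC$, the claim follows.

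By (e), Proposition \ref{descend} and Theorem \ref{unique}, $\cC$ is now a module over $\cEnd(\cA)$, where $\cA:=\Mod(A)$, and the induced map $C(\cA)\to C(\cC)$ is an equivalence. The category $\cA$ is dualizable, so $\cEnd(\cA)\simeq\cA\otimes\cA^\vee$ as a bimodule over itself. Consequently
\[
 \cC\simeq\cEnd(\cA)\otimes_{\cEnd(\cA)}\cC\simeq\cA\otimes\cB,\qquad \cB:=\cA^\vee\otimes_{\cEnd(\cA)}\cC,
\]
as modules over $\cEnd(\cA)$. Restrict the action to $\Mod(A)$ and change base along $A\to k$. This gives $\cB\simeq\Mod(k)\otimes_{\Mod(A)}\cC$. Hence $\cB\simeq\Mod(\Lambda_0)$ with $\Lambda_0:=k\lot_A\Lambda$, and $\Lambda$ is Morita equivalent to $A\otimes\Lambda_0$. Properness is Morita invariant, so $\Lambda_0$ is proper. By \eqref{kunneth}, $HH^*(\Lambda_0)=k$.

Finally, let $\Lambda$ be an ordinary algebra. Then $A\cong H^0(E)$ is its centre, and by (c) the action of $\Mod(A)$ on $\cC$ is the usual one. The complex $k\lot_A\Lambda$ is bounded, so $\Lambda$ has finite projective dimension over the Artinian local ring $A$ and is therefore free. Thus $\Lambda_0=\Lambda/\m\Lambda$, and $\Lambda$ is a flat deformation of $\Lambda_0$ over $A$. Since $HH^2(\Lambda_0)=0$, this deformation is trivial.
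\end{proof}

\appendix

\section{\bf{Two formal cochain algebras}}

\subsection{Smooth algebras}\label{appsmooth}
Let $B$ be smooth and let $J$ be the kernel of $B\otimes_kB\to B$. The module $\Omega=J/J^2$ is projective, so $J\to\Omega$ has a splitting that is linear over the first factor. The resulting homomorphism $\mathrm{Sym}_B\Omega\to B\otimes_kB$ is an isomorphism on associated graded rings, and hence on the completions along the augmentation ideals. Therefore $C(B)\simeq\RHom_{\mathrm{Sym}_B\Omega}(B,B)$ as dg algebras. The exterior algebra $\bigwedge_B\mathrm{Der}(B)$ acts by contractions on the Koszul resolution of $B$ over $\mathrm{Sym}_B\Omega$. This action is a quasi-isomorphism of dg algebras from $\bigwedge_B\mathrm{Der}(B)$ to the endomorphisms of the resolution.

\subsection{Square-zero algebras}\label{appsq}
Let $A=k\oplus V$, with $V^2=0$ and $2\leq\dim V<\infty$. This ring is not of group type. It is pinned: if $v,w\in V$ are independent, the identity $\partial(v)w+v\,\partial(w)=0$ forces $\partial(v)\in V$.

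Choose a basis $v_i$ of $V$, and let $T$ be the tensor algebra on $V^*$, with generators in degree $1$. The normalized Hochschild cochain algebra is $T\otimes A=T\oplus(T\otimes V)$. Its differential vanishes on $T\otimes V$, and on $T$ it is given, up to sign, by
\[
 f\mapsto\sum_i[v_i^*,f]\otimes v_i .
\]
This map is injective in positive degrees, because the graded centre of $T$ is $k$. If $W$ is a graded complement of its image in $T\otimes V$, then $k\oplus W$ is a quasi-isomorphic subalgebra with zero differential and $W^2=0$. So $C(A)$ is formal and has a commutative model. It thus carries an $E_2$ structure with zero bracket. It also carries the $E_2$ structure of \cite{MS}, whose bracket is Gerstenhaber's. That bracket is nonzero, since the Euler derivation acts nontrivially on $V\subset HH^0(A)$.

\end{document}
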